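\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Pro}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}
\newcommand{\Ex}[1]{\operatorname{\mathbf{E}}\left[#1\right]}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ccc}{\mathsf{CCC}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\whp}{\textit{whp}}

\title{A Sharp Noise Threshold for Balancing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a balancing network, matched processors split their tokens as evenly as possible, and the direction of the balancer decides who receives an odd token. In the smoothed model of Friedrich, Sauerwald and Vilenchik, an adversary sets all directions and each is then flipped with probability $\alpha$. For every fixed $\alpha<1/2$, their bounds on the discrepancy are at best logarithmic in the number $n$ of processors. We show that networks of degree $d\ge3$ have a sharp threshold at $\alpha=1/d$. Above it, almost every periodic network of $d$ perfect matchings reaches the optimal discrepancy $2$ in $\Oh(\log (Kn))$ rounds with high probability, for every orientation and every input of discrepancy $K$. Below it, every sequence of matchings in every graph of maximum degree $d$ needs $n^{\Omega(1)}$ rounds to guarantee any constant discrepancy. In particular, every fixed positive amount of noise suffices for a network of logarithmic depth with discrepancy $2$.
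\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much randomness a balancing network needs. We first recall what is known with no randomness and with full randomness, and then the smoothed model that lies between the two. Our answer is a threshold determined by the degree of the network.

\subsection{Balancing networks}

Balancing networks were introduced by Aspnes, Herlihy and Shavit~\cite{AHS}. There are $n$ processors holding indivisible tokens. In each round some disjoint pairs of processors are joined by \emph{balancers}. A balancer shares the tokens of its pair evenly and gives a leftover token to the processor it points to. The aim is to make the \emph{discrepancy}, the difference between the largest and the smallest load, small after few rounds.

If the directions are arbitrary, the standard guarantee is logarithmic. Herlihy and Tirthapura~\cite{HTself} proved the tight bound $\log_2n$ for the cube-connected-cycles network $\ccc_n$, which has depth $\log_2 n$. Rabani, Sinclair and Wanka~\cite{RSW} proved $\Oh(\log n)$ for periodic networks on expanders of bounded degree.

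Uniformly random directions do much better. After the first results in~\cite{HTrand,FS}, Sauerwald and Sun~\cite{SS} obtained constant discrepancy on a wide class of graphs. Berenbrink et al.~\cite{BEF} recently obtained discrepancy $3$ on all graphs within the spectral time bound for divisible load. Discrepancy $2$ was shown for a cascade of $\ccc_n$'s in~\cite{MS09} and for random pairwise interactions on the complete graph in~\cite{BFKK}. Discrepancy $1$ requires $\Omega(n)$ rounds on every network~\cite{MS10}. These upper bounds rely on the rounding errors having mean zero.

\subsection{Smoothed analysis}

In a smoothed analysis~\cite{ST}, an adversary chooses an instance and random noise is added afterwards. Friedrich, Sauerwald and Vilenchik~\cite{FSV} applied this to the directions of the balancers, flipping each with probability $\alpha$. For $\ccc_n$, and for periodic networks with constant period and spectral gap and polynomially bounded input, they proved that the discrepancy after $\Oh(\log n)$ rounds is
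\begin{equation}\label{eq:FSV}
\Oh\big((\tfrac12-\alpha)\log n+\log\log n\big).
\end{equation}
They also showed that this is tight for $\ccc_n$. We know of no better published bound for fixed $\alpha<1/2$.

The bound~\eqref{eq:FSV} suggests that a constant bias costs as much, up to a constant factor, as having no noise at all. We show that this is false for almost all periodic networks as long as $\alpha$ exceeds the reciprocal of the degree.

\subsection{The Model}

We use the model of~\cite{FSV}. Superscripts in round brackets denote time, and logarithms are natural unless a base is shown. We write \whp\ for ``with probability tending to $1$ as $n\to\infty$''.

A network is a sequence of matchings $M^{(1)},M^{(2)},\dots$ on a set $V$ of $n$ vertices. Each edge of $M^{(t)}$ is a balancer of round $t$, and its endpoints are its \emph{exits}. If the loads of the endpoints sum to $s$, then the exit the balancer points to receives $\lceil s/2\rceil$ and the other receives $\lfloor s/2\rfloor$. The load vector after round $t$ is $x^{(t)}\in\mathbb Z^V$, and $\mu$ is the average load. For every convex $\varphi$, the sum $\sum_u\varphi(x^{(t)}_u)$ is non-increasing in $t$. So is the discrepancy.

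An adversary who knows the network chooses the input $x^{(0)}$ and an \emph{orientation}, that is, a direction for each balancer of each round. The directions may vary from round to round. In the \emph{$\alpha$-perturbed} network, each direction is then flipped independently with probability $\alpha\in[0,1/2]$.

A \emph{circuit of period $d$} repeats $d$ perfect matchings in a fixed cyclic order. Their union is a $d$-regular multigraph $G$. We call the circuit \emph{$b$-sparse} if
\begin{itemize}
\item[(S1)] the second smallest eigenvalue of the Laplacian of $G$ is at least $1/b$, and
\item[(S2)] every $S\subseteq V$ with $1\le|S|\le n/2$ spans at most $|S|+b|S|/\log(n/|S|)$ edges.
\end{itemize}

\subsection{Our Contribution}

\begin{thm}\label{thm:upper}
Let $d\ge3$, $b>0$ and $1/d<\alpha\le1/2$. There is a constant $C=C(d,b,\alpha)$ such that the following holds for every $b$-sparse circuit of period $d$ on $n\ge C$ vertices. For every orientation and every input of discrepancy at most $K$, where $K\geq1$, the $\alpha$-perturbed circuit has discrepancy at most $2$ after $\lceil C\log(Kn)\rceil$ rounds with probability at least $1-1/n$.
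\end{thm}

The value $2$ cannot be lowered in $o(n)$ rounds. Indeed, the adversary may choose the orientation uniformly at random, and then the lower bound of~\cite{MS10} applies. Theorem~\ref{thm:upper} has the following consequences.
\begin{itemize}
\item It applies to almost all circuits of period $d$, since $d$ independent uniformly random perfect matchings form a $b$-sparse circuit \whp, with $b=b(d)$ (Section~\ref{sec:random}). For these circuits it replaces~\eqref{eq:FSV} by $2$.
\item For every fixed $\alpha>0$ and every large power of two $n$, there is a network of depth $\Oh(\log n)$ such that, for every input and every orientation, its $\alpha$-perturbation has output discrepancy at most $2$ with probability at least $1-1/n$ (Section~\ref{sec:cor}).
\end{itemize}

Our lower bound shows that $1/d$ cannot be improved by any choice of graph or schedule.

\begin{thm}\label{thm:lower}
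Let $d\ge3$ and $0\le\alpha<1/d$. There is a constant $A=A(d,\alpha)$ such that the following holds for all integers $k\ge1$ and $T\ge3$ with $T^{A^k}\le n$. For every sequence of matchings in a graph with $n$ vertices and maximum degree at most $d$, there are an orientation and an input in $\{0,\dots,k\}^V$ for which the $\alpha$-perturbed network has discrepancy $k$ after $T$ rounds with probability at least $1-1/T$.
\end{thm}

Thus below the threshold any constant discrepancy can persist for polynomially many rounds, and the discrepancy after $\Oh(\log n)$ rounds can be $\Omega(\log\log n)$. The two theorems give a phase transition in the balancing time.

\begin{cor}\label{cor:time}
Fix $d\ge3$ and $\alpha$. Let $\tau$ be the least number of rounds after which an $\alpha$-perturbed circuit has discrepancy at most $2$ with probability at least $1/2$, for every orientation and every input of discrepancy at most $n$. For a random circuit of period $d$, \whp
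\[
\tau=\begin{cases}\Theta(\log n)&\text{if }1/d<\alpha\le1/2,\\ n^{\Theta(1)}&\text{if }0<\alpha<1/d,\\ \infty&\text{if }\alpha=0.\end{cases}
\]
\end{cor}

We next state the lemma through which the threshold enters the upper bound. An \emph{$\alpha$-walk} is a walk that in each round leaves its current balancer by each exit with conditional probability at least $\alpha$, given the past. An \emph{$\alpha$-flow} is a sequence of non-negative vectors $f^{(t)}$ in which each balancer preserves the sum of its two entries and gives each exit at least an $\alpha$-fraction of it. Every $\alpha$-flow is the evolution of $f^{(0)}$ under a time-inhomogeneous Markov $\alpha$-walk, and conversely.

\begin{lem}\label{lem:spread}
Under the assumptions of Theorem~\ref{thm:upper}, there are constants $B\ge1$, $\theta_1<1$ and $1<p\le2\le q$ with $1/p+1/q=1$ such that every $\alpha$-flow satisfies
\[
\|f^{(t)}\|_p\le B\theta_1^t\,\|f^{(0)}\|_p+Bn^{-1/q}\,\|f^{(0)}\|_1\qquad\text{for all }t\ge0.
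\]
\end{lem}

In words, the adversary cannot keep a token inside a small set. The reason is visible on a tree. A step towards a target saves one round, while a wrong step costs $d-1$ rounds, because the edge just used becomes available again only one period later. The drift away from the target is therefore at least $\alpha(d-1)-(1-\alpha)=\alpha d-1$.

Spreading alone is not enough, since a token above the average could be surrounded by other high loads wherever it goes. Two further facts exclude this. Such tokens separate from one another, and an isolated one is steered only by coin flips that have no effect on the lower loads.

Several ingredients come from earlier work. Following individual tokens is central in~\cite{SS,BEF}. Doron, Moshkovitz, Oh and Zuckerman~\cite{DMOZ} used $\ell_p$-norms with $p$ close to $1$ to analyze adversarial walks on lossless expanders, and Lemma~\ref{lem:spread} has the form of a Lasota--Yorke inequality~\cite{LY}. Olesker-Taylor, Sauerwald and Sylvester~\cite{OSS} proved that a single reversible walk on an expander mixes rapidly under a small bias, and slowly when neighboring edge weights may differ by a factor $2d$. Our lower bound uses a bias towards a fixed vertex, as theirs does, together with the reversible product measures of the exclusion process~\cite{Lig}. The critical odds $(1-\alpha)/\alpha=d-1$ are those at which the biased walk on the $d$-regular tree becomes recurrent~\cite{Lyo}.

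\subsection{Paper's Organization}

Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, which is the shorter argument. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} and Lemma~\ref{lem:spread}. Section~\ref{sec:random} shows that random circuits are sparse, and Section~\ref{sec:cor} derives the remaining consequences. Section~\ref{sec:open} lists what we leave open.

\section{Proof of the Lower Bound}\label{sec:lower}

The input is a pile of $k$ nested layers around a vertex $o$, and the balancers push tokens towards $o$. Each layer on its own is a stationary zero-one process. We show that the layers stay far enough apart not to interact.

Write $|u|$ for the distance of $u$ from $o$, possibly infinite. Put
\[
\beta=\max\{\alpha,1/(2d)\},\qquad r=\beta/(1-\beta),\qquad \sigma=(d-1)r.
\]
Since $\beta<1/d$, we have $\sigma<1$. We choose the input and the orientation at random; by averaging, some fixed choice does at least as well. The initial directions are independent and chosen so that, after the perturbation, a balancer $\{u,v\}$ points to $u$ with probability $1-\beta$ if $|u|<|v|$, and with probability $1/2$ if $|u|=|v|$. This is possible because these probabilities lie in $[\alpha,1-\alpha]$.

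\subsection{The layers}

Let $a$ be a large integer depending on $d$ and $\alpha$. Put $R=\lceil\log T\rceil$ and $s_i=a^iR$. For $1\le j\le k$, let $\xi_j^{(0)}\in\{0,1\}^V$ have independent entries, where the entry at $u$ is $1$ with odds $r^{|u|-s_{2j-1}}$ to $1$. Run all $\xi_j$ through the same perturbed network.

The law of $\xi_j^{(t)}$ does not depend on $t$. To see this, note that a balancer leaves the pairs $(0,0)$ and $(1,1)$ unchanged. Given that it holds exactly one token, the product law puts that token on the endpoint nearer to $o$ with probability $1-\beta$, and on either endpoint with probability $1/2$ in case of a tie. The balancer does the same.

Say that layer $j$ is \emph{in place} if it equals $1$ whenever $|u|\le s_{2j-2}+1$ and equals $0$ whenever $|u|>s_{2j}$. At most $2(d-1)^i$ vertices have $|u|=i$. So, with $s=s_{2j-2}$, the probability that layer $j$ is not in place at a given time is at most
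\[
\sum_{i\le s+1}2(d-1)^ir^{as-i}+\sum_{i>a^2s}2(d-1)^ir^{i-as}
\le 2(s+2)\Big(\frac{d-1}{r}\Big)^{s+1}r^{as}+\frac{2\sigma^{a^2s}r^{-as}}{1-\sigma}.
\]
As $r,\sigma<1$, we can fix $a\geq2$ so that this is at most $e^{-4s}$ for all $s\ge1$. With probability at least $1-2(T+1)e^{-4R}\ge1-1/T$, all layers are then in place at all times $0,\dots,T$.

\subsection{Adding up the layers}

Take $x^{(0)}=\sum_j\xi_j^{(0)}$ and assume this event. At any balancer, at most one layer has different values on the two endpoints. Indeed, let $j$ be the first such layer. One endpoint has $|u|\le s_{2j}$, so both endpoints are within distance $s_{2j}+1$ of $o$, where all later layers equal $1$. Hence balancing commutes with adding the layers, and $x^{(t)}=\sum_j\xi^{(t)}_j$ for $t\le T$.

It follows that $x_o^{(T)}=k$, and that $x^{(T)}_u=0$ whenever $|u|>s_{2k}$. Let $A=4a^2\log d$. The ball of radius $s_{2k}$ has at most $d^{s_{2k}+1}<T^{A^k}\le n$ vertices, so such a vertex $u$ exists. This proves Theorem~\ref{thm:lower}.\qed

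\section{Proof of the Upper Bound}\label{sec:upper}

In this section all constants depend only on $d$, $b$ and $\alpha$. The constants $C,c>0$ may change from line to line, and $n$ exceeds a suitable constant. Every statement holds for all orientations and all starting points of the period, so we may restart the clock at any moment.

Let $h-1$ be an integer nearest to $\mu$. We show that all loads become at most $h$. Negating the loads and reversing the orientation then shows that they become at least $h-2$. Call $u$ a \emph{peak} of $x$ if $x_u>h$ and a \emph{hole} if $x_u<h$. Put
\[
N(x)=\sum_u(x_u-h)_+,\qquad \Phi(x)=\sum_u(x_u-h)_+^2 .
\]
Both are non-increasing along the process, and $N(x)\le\Phi(x)\le\|x-\mu\one\|_2^2$. Call $x$ \emph{flat} if $\|x-\mu\one\|_2^2\le C_0n$, where $C_0$ is a constant fixed in Section~\ref{sec:dense}. A flat vector stays flat.

\begin{pro}\label{pro:main}
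There are constants $c_0,C_1,\gamma,\eps_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] After $\Oh(\log(2K))$ rounds the load vector is flat, whatever the directions. A flat vector has at least $c_0n$ holes.
\item[(ii)] For each $\eps>0$ there is a $t$, independent of $n$, such that $\Pro{\Phi(x^{(t)})\le\eps n}\ge1/2$ whenever $x^{(0)}$ is flat.
\item[(iii)] If $x^{(0)}$ is flat, $\Phi(x^{(0)})\le\eps n$ and $1/n\le\eps\le\eps_0$, then $\Ex{\Phi(x^{(t)})}\le\eps^{1+2\gamma}n$ for $t=\lfloor C_1\log(1/\eps)\rfloor$.
\end{enumerate}
\end{pro}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $\eps_0^{\gamma/2}\le1/2$. Let $\eps_i=\eps_0^{(1+\gamma)^i}$, and let $I$ be the first index with $\eps_I<1/n$. Then $\Phi\le\eps_In$ means $\Phi=0$. Start from the flat vector given by~(i). Let $T_*$ be the time needed to reach $\Phi\le\eps_0n$, and let $T_i$ be the further time needed to get from $\Phi\le\eps_in$ to $\Phi\le\eps_{i+1}n$.

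By repeated use of~(ii), there is a constant $0<\kappa\le\gamma/(2C_1)$ with $\Ex{e^{\kappa T_*}}\le2$. Divide $T_i$ into attempts of $\lfloor C_1\log(1/\eps_i)\rfloor$ rounds. By~(iii) and Markov's inequality, each attempt fails with conditional probability at most $\eps_i^\gamma$. Hence
\[
\Ex{e^{\kappa T_i}\mid\text{past}}\le\sum_{j\ge1}\eps_i^{-\gamma j/2}\,\eps_i^{\gamma(j-1)}\le2\eps_i^{-\gamma/2}\le\eps_i^{-\gamma}.
\]
Since $\sum_{i<I}\log(1/\eps_i)\le\frac{1+\gamma}{\gamma}\log n$, the total time $T=T_*+\sum_{i<I}T_i$ satisfies $\Ex{e^{\kappa T}}\le2n^{1+\gamma}$. So $T\le C\log n$ with probability at least $1-1/(2n)$. A union bound over the two sides completes the proof.
\end{proof}

\subsection{Spectral estimates and extra tokens}\label{sec:extra}

A \emph{route} is a sequence of vertices that in each round either stays put or crosses the current matching edge. Let $\bP^{(t)}$ be the matrix that averages along the edges of $M^{(t)}$. The next lemma is standard; part~(b) is the unfolding of~\cite{RSW}.

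\begin{lem}\label{lem:spectral}
There is a constant $\lambda<1$ such that the following hold.
\begin{enumerate}
\item[(a)] If no route of $t$ rounds leads from $S$ to $S'$, then $|S||S'|\le C\lambda^{2t}n^2$.
\item[(b)] Let $z^{(0)},z^{(1)},\dots$ be integer vectors with average $\bar z$, such that every balancer splits the sum of its two entries as evenly as possible. If at most $s$ of these sums are odd in each round, then
$\|z^{(t)}-\bar z\one\|_2\le C\lambda^t\|z^{(0)}-\bar z\one\|_2+C\sqrt s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y\perp\one$ and $y_j=y\bP^{(1)}\cdots\bP^{(j)}$. Each $\bP^{(i)}$ is an orthogonal projection. So we have $\|y-y\bP^{(i)}\|_2\le\sum_{j\le i}\|y_{j-1}-y_j\|_2$ and $\|y_{j-1}-y_j\|_2^2=\|y_{j-1}\|_2^2-\|y_j\|_2^2$. With (S1) this gives
\[
\frac{\|y\|_2^2}{2b}\le\frac12\sum_{\{u,v\}\in E(G)}(y(u)-y(v))^2=\sum_{i=1}^d\|y-y\bP^{(i)}\|_2^2\le d^2\big(\|y\|_2^2-\|y_d\|_2^2\big).
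\]
Hence a product $\bP$ of $t$ consecutive matrices has norm at most $C\lambda^t$ on $\one^\perp$. In~(a) we get $0=\one_S\bP\one_{S'}^{\mathsf T}\ge|S||S'|/n-C\lambda^t\sqrt{|S||S'|}$. For~(b), write $z^{(t)}=z^{(t-1)}\bP^{(t)}+e^{(t)}$, where $e^{(t)}\perp\one$ and $\|e^{(t)}\|_2^2\le s/2$, and sum the geometric series.
\end{proof}

Define the \emph{background} by $\eta^{(0)}_u=\min\{x^{(0)}_u,h\}$, and run it through the same perturbed balancers as $x$. Its entries stay at most $h$. We regard $D^{(t)}=x^{(t)}-\eta^{(t)}$ as counting \emph{extra tokens}. Checking parities shows that every balancer splits its extra tokens as evenly as possible. If their number is odd, the spare one follows the direction of the balancer when the background sum is even, and takes the other exit when that sum is odd. Consequently $D^{(t)}\ge0$,
\begin{equation}\label{eq:Dsquare}
\Phi(x^{(t)})\le\|D^{(t)}\|_2^2\le\Phi(x^{(0)}),
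\end{equation}
and $\Ex{D^{(t)}}$ is an $\alpha$-flow. Lemma~\ref{lem:spectral}(b) applies to $D$ with $s=N(x^{(0)})$. For flat $x^{(0)}$ we have $N(x^{(0)})\le C_0n$, and so it yields
\begin{equation}\label{eq:NtoPhi}
\Phi(x^{(t)})\le C\lambda^{2t}\,\Phi(x^{(0)})+C\,N(x^{(0)}).
\end{equation}

We label the extra tokens, and at each balancer we assign the labels to the exits uniformly at random, subject to the prescribed numbers. Each extra token then performs an $\alpha$-walk. Given the past, two tokens at different balancers move independently, and two tokens at the same balancer take different exits with probability at least $1/2$. An extra token \emph{collides} in a round if its balancer holds another extra token.

\subsection{Proof of Proposition~\ref{pro:main}: parts (i) and (ii)}\label{sec:dense}

The first claim of~(i) is Lemma~\ref{lem:spectral}(b) with $s=n/2$ and $\|x^{(0)}-\mu\one\|_2\le K\sqrt n$. This fixes $C_0$. For flat $x$ we have $\sum_u(h-x_u)\ge n/2$ and $\sum_u(h-x_u)^2\le(C_0+9/4)n$. By Cauchy--Schwarz there are at least $c_0n$ holes, where $c_0=1/(4C_0+9)$.

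For~(ii), note that a balancer which receives a peak and a hole lowers $N$ by at least $1$.

\begin{lem}\label{lem:meet}
Suppose that a peak $u$ and a hole of $x^{(0)}$ have routes of $\ell$ rounds to a common vertex. Then, with probability at least $\alpha^{2\ell}$, some balancer of the first $\ell$ rounds within distance $2\ell$ of $u$ receives a peak and a hole.
\end{lem}

\begin{proof}
Follow the two routes until they first enter a common balancer. With probability at least $\alpha^{2\ell}$, all earlier balancers on the first route point to the exit taken by that route, and all earlier balancers on the second route point away from the exit taken by it. Suppose that none of them receives both a peak and a hole. Then, by induction, the load stays above $h$ along the first route and below $h$ along the second. So the common balancer receives both.
\end{proof}

Fix $\eps'>0$ and suppose that $x$ is flat with $N(x)\ge\eps'n$. Then $x$ has at least $N^2/\Phi\ge\eps'^2n/C_0$ peaks. Put $\delta=\min\{c_0,\eps'^2/(2C_0)\}$. By Lemma~\ref{lem:spectral}(a) there is a constant $\ell$ such that every set of at least $\delta n$ vertices can reach more than $n/2$ vertices in $\ell$ rounds. Applying this to the holes and to the peaks for which Lemma~\ref{lem:meet} is unavailable, we see that there are fewer than $\delta n$ such peaks. So the lemma applies to at least $\delta n$ peaks.

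Each balancer is within distance $2\ell$ of at most $2d^{2\ell+1}$ vertices. Hence $N$ falls by at least $cn$ in expectation during these $\ell$ rounds, where $c$ depends on $\eps'$. Initially $N\le C_0n$. So after a constant number of rounds $N<\eps'n$ with probability at least $1/2$. Taking $\eps'$ to be a small multiple of $\eps$ and applying~\eqref{eq:NtoPhi} from that moment proves~(ii).

\subsection{Proof of Proposition~\ref{pro:main}: part (iii)}

We use two lemmas, which are proved in Sections~\ref{sec:collide} and~\ref{sec:survive}. The first says that extra tokens soon become isolated.

\begin{lem}\label{lem:collide}
There are constants $c_1,\gamma_1,\eps_0>0$ such that the following holds if $1/n\le\eps\le\eps_0$ and $\Phi(x^{(0)})\le\eps n$. In each round after the first $2\lfloor c_1\log(1/\eps)\rfloor$, the expected number of colliding tokens is at most $\eps^{1+\gamma_1}n$.
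\end{lem}

The second says that a walk cannot avoid a large set that is chosen in advance.

\begin{lem}\label{lem:survive}
Let $H^{(0)},H^{(1)},\dots$ be fixed sets of at least $c_0n$ vertices each. Start a walker at every vertex, and let each follow the law of one Markov $\alpha$-walk. Kill a walker in round $t+1$ if its balancer has an endpoint in $H^{(t)}$. Then the expected number of walkers alive after $t$ rounds is at most $Ce^{-ct}n$.
\end{lem}

Put $t_1=2\lfloor c_1\log(1/\eps)\rfloor$, and choose $t_2=\Oh(\log(1/\eps))$ so that the bound of Lemma~\ref{lem:survive} at time $t_2$ is at most $\eps^2n$. At time $t_1$, start a \emph{virtual walker} at every vertex. If both background inputs of its balancer equal $h$, the walker follows the perturbed direction. Otherwise it is killed.

Condition on the entire trajectory of the background. Prescribing this trajectory is the same as prescribing the directions of those balancers whose background sum is odd. The other directions therefore remain independent, with their original distributions. These include all directions that the virtual walkers use.

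Under this conditioning, the virtual walkers are as in Lemma~\ref{lem:survive}, the fixed sets being the holes of the background. These sets have size at least $c_0n$, because $\eta^{(t)}\le x^{(t)}$ and $x^{(t)}$ is flat. So in expectation at most $\eps^2n$ virtual walkers are alive at time $t_1+t_2$.

Now consider an extra token that lies on a peak at time $t_1+t_2$ and did not collide in rounds $t_1+1,\dots,t_1+t_2$. The total load at its last balancer exceeds the background sum by one, so it is at most $2h+1$. Since one output exceeds $h$, both background inputs equal $h$ and the token followed the direction of the balancer. In particular, the token was on a peak one round earlier as well. By induction, it moved together with a surviving virtual walker from time $t_1$ on. Different tokens of this kind occupy different vertices at time $t_1$.

The number of extra tokens on peaks is at least $N$. Together with Lemma~\ref{lem:collide}, this gives
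\[
\Ex{N(x^{(t_1+t_2)})}\le t_2\,\eps^{1+\gamma_1}n+\eps^2n .
\]
Apply~\eqref{eq:NtoPhi} from time $t_1+t_2$ for $\Oh(\log(1/\eps))$ further rounds. We obtain $\Ex{\Phi}\le C(t_2\eps^{1+\gamma_1}+\eps^2)n$. This is at most $\eps^{1+2\gamma}n$ for $\gamma=\min\{\gamma_1,1\}/3$, once $\eps_0$ is small enough. Part~(iii) follows.

\subsection{Proof of Lemma~\ref{lem:spread}}

We first study a walk on the tree, then bound the probability of ending in a small set, and finally pass from sets to functions.

Let $\T$ be the universal cover of $G$. This is the infinite $d$-regular tree, with one edge of each of the $d$ matchings at every vertex. For $z,u\in\T$, let $L_z(u,t)$ be the least number of rounds in which a route that is at $u$ at time $t$ can reach $z$. Clearly $L_z(u,t)\ge\dist(u,z)$. The function $(1-\alpha)\rho^{-1}+\alpha\rho^{d-1}$ equals $1$ at $\rho=1$, where its derivative is $\alpha d-1>0$. So we can fix $\rho\in(0,1)$ with
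\[
\theta:=(1-\alpha)\rho^{-1}+\alpha\rho^{d-1}<1 .
\]

\begin{lem}\label{lem:drift}
For every $\alpha$-walk $W$ on $\T$ and every $z\in\T$,
\[
\Ex{\rho^{L_z(W^{(t+1)},t+1)}\;\middle|\;\text{past}}\le\theta\,\rho^{L_z(W^{(t)},t)} .
\]
\end{lem}

\begin{proof}
Let $\{v,w\}$ be the walker's balancer in round $t+1$, with $v$ nearer to $z$. A route at $w$ at time $t+1$ must wait for this edge to return, so periodicity gives $L_z(w,t+1)=L_z(v,t+1)+d$. If $W^{(t)}\ne z$, then $L_z(W^{(t)},t)=1+L_z(v,t+1)$. So $L_z$ changes by $-1$ or by $d-1$, the latter with probability at least $\alpha$. If $W^{(t)}=z$, then $L_z$ changes by $0$ or by $d$, and the expectation is at most $\rho\theta$.
\end{proof}

It follows that $\Pro{W^{(t)}=z}\le\theta^t$. By optional stopping, $W$ ever visits $z$ with probability at most $\rho^{\dist(W^{(0)},z)}$.

Let $\ell$ be a large constant, to be chosen later. In this subsection the constants $C$ do not depend on $\ell$. By (S2), for large $n$ every ball of radius $\ell$ in $G$ contains at most one cycle. In such a ball, two vertices are joined by at most two non-backtracking walks of any given length. Lifting to $\T$, we conclude that an $\alpha$-walk on $G$ started at $u$ satisfies
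\begin{equation}\label{eq:single}
\begin{aligned}
\Pro{W^{(\ell)}=v}&\le2(\ell+1)\theta^\ell,\\
\Pro{W\text{ visits }v\text{ by time }\ell}&\le2(\ell+1)\rho^{\dist(u,v)} .
\end{aligned}
\end{equation}
Fix $q\ge2$ so large that $d\rho^q\le1/2$ and $d^{1/q}\le\theta^{-1/4}$, and let $p=q/(q-1)$. Let $\bQ$ be the transition matrix of $\ell$ rounds of any Markov $\alpha$-walk on $G$.

\begin{lem}\label{lem:sets}
There is $\delta=\delta(\ell)>0$ such that every $U\subseteq V$ with $|U|\le\delta n$ satisfies
\[
\|\bQ\one_U\|_q\le C\ell\,\theta^{\ell/(2q)}\,|U|^{1/q}.
\]
\end{lem}

\begin{proof}
Put $J=\theta^{-\ell/2}$. Let $Y$ be the set of vertices within distance $\ell$ of $U$, so that $|Y|\le d^{\ell+1}|U|$, and let $F$ be the subgraph induced on $Y$. If $\delta$ is small enough, then by (S2) every $Y'\subseteq Y$ spans at most $|Y'|+|U|/J$ edges.

We construct a set $X\subseteq Y$ with $|X|\le10|U|/J$ such that every component of $F-X$ contains at most $J$ vertices of $U$ and has at most two neighbors in $X$. Only the components of $F$ with more than $J$ vertices of $U$ need attention, and there are at most $|U|/J$ of them. Choose a rooted spanning tree in each, and mark vertices in three steps.
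\begin{itemize}
\item Mark both endpoints of each non-tree edge. There are at most $2|U|/J$ such edges.
\item While some vertex has more than $J$ vertices of $U$ in its remaining subtree, mark a lowest such vertex and set its subtree aside. This marks at most $|U|/J$ vertices.
\item Close the marked set under lowest common ancestors in the original trees. This at most doubles its size.
\end{itemize}
Let $X$ be the marked set. By the first step, the components of $F-X$ in question are subtrees, and all their edges to $X$ are tree edges. By the second, each contains at most $J$ vertices of $U$. By the third, each has at most one neighbor in $X$ above it and at most one below it.

A walk of $\ell$ rounds that ends in $U$ stays inside $Y$. If it starts outside $X$, it either stays in its component of $F-X$ or visits one of the at most two neighbors of that component in $X$. So~\eqref{eq:single} gives
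\[
(\bQ\one_U)_u\le2(\ell+1)\big(J\theta^\ell+2\rho^{\dist(u,X)}\big)\qquad\text{for }u\in Y,
\]
and $(\bQ\one_U)_u=0$ for $u\notin Y$. The choice of $q$ ensures that
\[
J\theta^\ell|Y|^{1/q}\le C\theta^{\ell/4}|U|^{1/q}
\qquad\text{and}\qquad
\sum_u\rho^{q\dist(u,X)}\le2|X|\le20\,\theta^{\ell/2}|U|.
\]
The triangle inequality completes the proof.
\end{proof}

Now let $g\ge0$ be a vector supported on at most $\delta n$ vertices, and put $U_k=\{v:2^k\le g_v<2^{k+1}\}$ for $k\in\mathbb Z$. Let $g^*_u$ be the maximum of $g$ over the vertices reachable from $u$ in the $\ell$ rounds. Each vertex is reachable from at most $2^\ell$ vertices, so $\|g^*\|_q\le2^{\ell/2}\|g\|_q$. The values of $g$ in $(2^{-\ell}g_u^*,g_u^*]$ fall into at most $\ell+1$ of the classes $U_k$. Therefore
\[
(\bQ g)_u\le2^{-\ell}g_u^*+(\ell+1)\Big(\sum_k\big(2^{k+1}(\bQ\one_{U_k})_u\big)^q\Big)^{1/q}.
\]
Taking norms and using Lemma~\ref{lem:sets}, we get
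\[
\|\bQ g\|_q\le\big(2^{-\ell/2}+C\ell^2\theta^{\ell/(2q)}\big)\|g\|_q\le\tfrac12\|g\|_q
\]
for a sufficiently large constant $\ell$, which we now fix.

Finally, let $f$ be an $\alpha$-flow, and write $f^{(\ell)}=f^{(0)}\bQ$ with $\bQ$ as above. At most $\delta n$ entries of $f^{(\ell)}$ exceed $\|f^{(0)}\|_1/(\delta n)$. By duality and the last display, these entries have $\ell_p$-norm at most $\frac12\|f^{(0)}\|_p$. Bounding the remaining entries directly gives
\[
\|f^{(\ell)}\|_p\le\tfrac12\|f^{(0)}\|_p+\delta^{-1}n^{-1/q}\|f^{(0)}\|_1 .
\]
The $\ell_1$-norm is preserved, and a single round at most doubles the $\ell_p$-norm. Iterating proves Lemma~\ref{lem:spread}.\qed

\subsection{Proof of Lemma~\ref{lem:collide}}\label{sec:collide}

Let $c_1=1/(50b)$, $t=\lfloor c_1\log(1/\eps)\rfloor$ and $R=2t+1$. Condition on the process up to the moment $2t$ rounds before the round in question begins, and call that moment time $0$. We must bound the collisions in round $2t+1$. By~\eqref{eq:Dsquare}, we have $\|D^{(s)}\|_2^2\le\eps n$ at all times $s$.

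The plan is to enclose the tokens in a small set outside which the graph looks like a forest. Most tokens leave this set, few of them enter the same tree, and two tokens in one tree drift apart.

\medskip\noindent\emph{The enclosing set.}
We claim that there is a set $Z$ with $|Z|\le7R\eps n$ that contains the support of $D^{(0)}$ and has the following property: every vertex at distance $i\in\{1,\dots,R\}$ from $Z$ has exactly one edge to the vertices at distance at most $i$ from $Z$. Similar closures are used in the theory of sparse graphs~\cite{Dra}.

Start with the support of $D^{(0)}$, which has at most $\eps n$ vertices. Suppose that the property fails at a vertex $v$. Take a breadth-first search forest rooted at $Z$. Then $v$ has a non-forest edge to a vertex $w$ that is no farther from $Z$. Add $v$, $w$ and their ancestors to $Z$. This adds at most $2R$ vertices, and it raises the number of spanned edges minus the number of vertices by at least $1$.

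After $\lceil2\eps n\rceil\le3\eps n$ such steps we would have a set of at most $7R\eps n$ vertices whose edges outnumber its vertices by at least $\eps n$. But (S2) bounds this surplus by $7bR\eps n/\log(1/(7R\eps))$, which is less than $\eps n$ if $\eps_0$ is small. So the procedure stops earlier, and the claim follows.

The vertices at distance $1,\dots,R$ from $Z$ thus form disjoint trees, which we call \emph{branches}. Each branch is attached to $Z$ by one edge at its root. Up to time $2t$, every token is in $Z$ or in a branch, at distance less than $R$ from $Z$.

\medskip\noindent\emph{Late tokens.}
Call a token \emph{late} if it is in $Z$ at some time in $\{t,\dots,2t\}$. We have $\|D^{(0)}\|_p^p\le\eps n$ and $\|D^{(0)}\|_1\le\eps n$. Apply H\"older's inequality and Lemma~\ref{lem:spread} to the flow $\Ex{D^{(s)}}$. The expected number of late tokens is at most
\begin{equation}\label{eq:late}
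\sum_{s=t}^{2t}|Z|^{1/q}\,\big\|\Ex{D^{(s)}}\big\|_p\le Ct^2\big(\theta_1^t+\eps^{1/q}\big)\,\eps n .
\end{equation}

\medskip\noindent\emph{Pairs in a branch.}
A token that is in a branch at time $t$ has visited the root of that branch. So the number of pairs of tokens that share a branch at time $t$ is at most
\begin{equation}\label{eq:pairs}
\sum_{z\in V}\Big(\sum_{s=1}^tD^{(s)}_z\Big)^2\le t^2\eps n .
\end{equation}
Fix such a pair. Embed its branch and the attaching edge in $\T$, respecting the matchings. Let $u,v$ be the positions of the two tokens at time $s\in\{t,\dots,2t\}$. Put $\Psi_s=0$ if one of them has been in $Z$ at some time in $\{t,\dots,s\}$, and otherwise put
\[
\Psi_s=\min\Big\{1,\ \min_z\big(\rho^{L_z(u,s)}+\rho^{L_z(v,s)}\big)\Big\},
\]
where $z$ ranges over the path from $u$ to $v$, endpoints included.

If $0<\Psi_s<1$, then a minimizing $z$ lies strictly between $u$ and $v$. It is still on the path between the tokens one round later, so Lemma~\ref{lem:drift} gives $\Ex{\Psi_{s+1}\mid\text{past}}\le\theta\Psi_s$. Since $\Psi\le1$ always, $\Psi$ is a supermartingale.

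To treat the case $\Psi_s=1$, fix $j$ with $2\rho^j\le1/2$. In any round the following happens with probability at least $\alpha^2$: if the tokens share a balancer, they take different exits, and otherwise each takes the exit farther from the other's balancer. After one such round, the path between the tokens begins and ends with the edges just used. The edges of the next round lead off this path, so each further such round lengthens it by $2$. Hence, with probability at least $\alpha^{2(j+1)}$, after $j+1$ rounds a token has entered $Z$ or the tokens are at distance at least $2j$. In either event $\Psi_{s+j+1}\le1/2$.

In all cases, therefore,
\[
\Ex{\Psi_{s+j+1}\mid\text{past}}\le\theta_2\Psi_s,\qquad\text{where }\theta_2=\max\{\theta,\,1-\alpha^{2(j+1)}/2\}<1 .
\]
If neither token is late and they share a balancer in round $2t+1$, then they are at distance at most $1$ at time $2t$, so $\Psi_{2t}=1$. This has probability at most $\theta_2^{\lfloor t/(j+1)\rfloor}$.

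\medskip\noindent\emph{Counting collisions.}
Two tokens that are not late can share a balancer in round $2t+1$ only if they shared a branch at time $t$. A colliding token is late, or belongs to such a pair, or is the only token that is not late at a balancer holding a late one. By~\eqref{eq:late} and~\eqref{eq:pairs}, the expected number of colliding tokens is at most
\[
Ct^2\big(\theta_1^t+\eps^{1/q}+\theta_2^{\lfloor t/(j+1)\rfloor}\big)\,\eps n\le\eps^{1+\gamma_1}n
\]
for suitably small $\gamma_1$ and $\eps_0$.\qed

\subsection{Proof of Lemma~\ref{lem:survive}}\label{sec:survive}

Let $f^{(t)}_u$ be the expected number of living walkers at $u$ at time $t$. Put $m_t=\|f^{(t)}\|_1$ and $a_t=n^{1/q}\|f^{(t)}\|_p$, so that $m_0=a_0=n$. Killing only decreases $f$. So Lemma~\ref{lem:spread}, applied from time $t$, gives
\[
a_{t+\ell}\le\tfrac12a_t+Bm_t
\]
for every sufficiently large $\ell$.

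Let $S_t$ be the set of vertices from which no route starting at time $t$ is in $H^{(t+\ell-1)}$ at time $t+\ell-1$. By Lemma~\ref{lem:spectral}(a), we can fix the constant $\ell$ so large that also $(|S_t|/n)^{1/q}\le1/(4B)$ for all $t$. By H\"older's inequality, the mass of $f^{(t)}$ on $S_t$ is then at most $a_t/(4B)$. A walker outside $S_t$ is killed within $\ell$ rounds with probability at least $\zeta=\alpha^\ell$. Thus
\[
m_{t+\ell}\le(1-\zeta)m_t+\frac{\zeta}{4B}\,a_t .
\]
With $\omega=3\zeta/(4B)$, the two inequalities combine to
\[
m_{t+\ell}+\omega a_{t+\ell}\le\Big(1-\frac\zeta4\Big)m_t+\frac56\,\omega a_t .
\]
So $m_t+\omega a_t$ decays exponentially along the multiples of $\ell$. As $m_t$ is non-increasing, the lemma follows.\qed

\section{Deriving the Upper Bound for Random Circuits}\label{sec:random}

\begin{pro}\label{pro:random}
Fix $d\ge3$ and let $n$ be even. The circuit formed by $d$ independent uniformly random perfect matchings is \whp\ $b$-sparse with $b=10d\log(ed)$.
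\end{pro}

\begin{proof}
Friedman~\cite{Fri} proved for this model that, for every fixed $\eps>0$, the second largest adjacency eigenvalue is \whp\ at most $2\sqrt{d-1}+\eps$. Since $d-2\sqrt{d-1}>1/10$, this gives (S1).

For (S2), let $s=|S|$. If $s>n/(ed)^2$, then the trivial bound of $ds/2$ edges suffices. Otherwise let $m$ be the least integer exceeding $s+bs/\log(n/s)$. We may assume $m\le ds/2\le n/4$. Any $m$ specified edges, each assigned to one of the matchings, are all present with probability at most $(2/n)^m$. So the expected number of violating sets of size $s$ is at most
\[
\Big(\frac{en}{s}\Big)^s\Big(\frac{eds^2}{2m}\Big)^m\Big(\frac2n\Big)^m
\le(e^2d)^s\Big(\frac{eds}{n}\Big)^{m-s}
\le(e^2d)^s\Big(\frac sn\Big)^{(m-s)/2}.
\]
Since $m-s\ge\max\{1,bs/\log(n/s)\}$, this is at most $(e^2d)^se^{-bs/4}(s/n)^{1/4}\le e^{-s}(s/n)^{1/4}$. The sum over $s$ is $\Oh(n^{-1/4})$.
\end{proof}

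\section{Deriving the Balancing Time and the Logarithmic-Depth Network}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
By Proposition~\ref{pro:random} we may assume that the circuit is $b$-sparse.

Let $\alpha>1/d$. Theorem~\ref{thm:upper} gives $\tau=\Oh(\log n)$. If $n$ tokens start on one vertex, then at most $2^t$ vertices hold tokens after $t$ rounds. So $\tau\ge\log_2n-1$.

Let $0<\alpha<1/d$. Theorem~\ref{thm:lower} with $k=3$ gives $\tau\ge n^{\Omega(1)}$. For the upper bound, note that Proposition~\ref{pro:main}(i) and Lemmas~\ref{lem:spectral} and~\ref{lem:meet} do not use $\alpha>1/d$. After $\Oh(\log n)$ rounds we have $N\le C_0n$, and from then on there is always a hole. By Lemma~\ref{lem:spectral}(a), every vertex can reach every other in $\ell=\Oh(\log n)$ rounds. While $N>0$, each block of $\ell$ rounds therefore lowers $N$ with probability at least $\alpha^{2\ell}=n^{-\Oh(1)}$. The same holds for the negated loads, so $\tau\le n^{\Oh(1)}$.

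Let $\alpha=0$. Fix a vertex $o$, give each $u$ the load $\min\{\dist(o,u),3\}$, and let every balancer point to an endpoint of larger or equal load. Then the loads never change.
\end{proof}

It remains to build the network of logarithmic depth for a given $\alpha>0$. Let $d=\lfloor1/\alpha\rfloor+1$, so that $d\ge3$ and $\alpha>1/d$. Begin with $\ccc_n$, whose output has discrepancy at most $\log_2n$ for all inputs and all directions~\cite{HTself}. Follow it by $\Oh(\log n)$ rounds of a sparse circuit of period $d$, which exists by Proposition~\ref{pro:random}. Conditionally on the output of $\ccc_n$, Theorem~\ref{thm:upper} applies with $K=\log_2n$.

\section{Open Problems}\label{sec:open}

Our results do not cover the critical value $\alpha=1/d$, and we have not estimated how the constant in Theorem~\ref{thm:upper} grows as $\alpha$ approaches it. For $0<\alpha<1/d$, the worst-case discrepancy of a random circuit after $C\log n$ rounds, with $C$ large and polynomially bounded input, lies between $\Omega(\log\log n)$ and $\Oh(\log n)$. We do not know its order. Finally, our sparse circuits are random, and it would be interesting to have explicit circuits with the same threshold.

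\end{document}
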